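# Run-and-tumble motion in an arbitrary ratchet potential: Maximum efficiency, power, and stall force

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how well a static periodic potential of any shape can rectify a run-and-tumble particle with speed $v$, tumble rate $\gamma$ and diffusion constant $D$. We bound the maximum thermodynamic efficiency from both sides at finite Péclet number $\mathrm{Pe}=v^2/(D\gamma)$, and prove that it equals $1-(2+o(1))(\ln\mathrm{Pe}/\mathrm{Pe})^{1/3}$ as $\mathrm{Pe}\to\infty$. This value is reached by a concave ramp followed by a thin peak and a thin well. Piecewise-linear ratchets cannot reach it: for them the constant is at least $3$ instead of $2$. At $\mathrm{Pe}=1000$, typical of *E. coli*, the maximum efficiency lies between $56\%$ and $62\%$. We also obtain the maximum velocity and power, with the exact leading correction due to thermal noise. The largest stall force at period $\ell$ is shown to be $(D/\ell)\ln\cosh(v\ell/D)$ for every tumble rate.

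## I. Introduction

Self-propelled particles can drive engines that need no external timing [1–3]. An asymmetric environment converts their undirected motion into a current, which can lift a load. The simplest such engine is a run-and-tumble (RnT) particle [4] in a one-dimensional periodic potential or, equivalently, a Brownian ratchet driven by a telegraphic force [5,6].

Exact results for this engine have required either no thermal noise or a particular potential. Without diffusion, the current is known for sawtooth potentials [7] and for general force fields [8]. With diffusion, Astumian and Bier solved the unloaded piecewise-linear ratchet [6]. Roberts and Zhen [9] added a load and obtained the entropy production, power and efficiency. They exhibited an efficiency of about $35\%$ at the Péclet number of *E. coli*, without claiming optimality. They also noted that the efficiency can approach one when diffusion and tumbling both vanish. Efficiencies near one likewise occur in a limit of the lattice engine of Ref. [3], and Sokolov optimised the parameters of rocked sawtooth ratchets [10].

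In practice the particle is given and the potential is to be designed. Zhen and Pruessner [11] maximised the unloaded current numerically at fixed period, using a perturbation series in the potential. They found a slope bounded by a crevasse and a peak, and identified $v/2$ as the ideal limiting velocity. Their series could not reach bacterial parameters, and they raised the question of the limits of rectification. Sharp peaks also appear in optimal temperature ratchets [12]. General constraints follow from entropic bounds on currents [13] and from optimal feedback control [14], but these do not determine what a static potential can achieve.

Here we optimise over all potentials, periods and loads. Our main result is

$$
\eta_{\max}=1-\big(2+o(1)\big)\left(\frac{\ln \mathrm{Pe}}{\mathrm{Pe}}\right)^{1/3},\qquad \mathrm{Pe}\to\infty . \tag{1}
$$

It follows from explicit bounds at finite $\mathrm{Pe}$, and a more precise form is given in Eq. (26). The upper bounds use the established method of auxiliary functions for averages along trajectories [15]. The lower bounds come from potentials that we construct.

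Section II defines the model. In Sec. III we represent its steady states as closed orbits of a planar system. Section IV treats the stall force and the maximum current. Section V treats power and efficiency, and compares the optimum with the ratchets of Ref. [9]. The longer derivations are in the appendices.

## II. Model

We use the dynamics of Ref. [9], with unit mobility,

$$
\dot x=-U'(x)+v\sigma(t)-f+\sqrt{2D}\,\xi(t). \tag{2}
$$

Here $\sigma=\pm1$ flips at rate $\gamma$, $\xi$ is unit Gaussian white noise, $f\ge0$ is the load, and $v,\gamma,D>0$. The potential $U$ is any piecewise-smooth function of period $\ell$. The stationary densities and currents of right and left movers satisfy

$$
J_{R,L}=(\pm v-f-U')P_{R,L}-DP_{R,L}',\qquad J_R'=-J_L'=-\gamma(P_R-P_L). \tag{3}
$$

The process is a nondegenerate switching diffusion on a ring, so its normalised steady state is unique and strictly positive. Each species has total probability $1/2$, and $J=J_R+J_L$ is constant.

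We allow $U$ to have finitely many jumps, across which $e^{U/D}P_{R,L}$ and $J_{R,L}$ are continuous. In these four variables, Eq. (3) is a linear system that contains $U$ only through the coefficients $e^{\pm U/D}$. Its steady state therefore changes continuously when $U$ is smoothed, and all suprema below are the same for smooth potentials.

Let $\langle g\rangle=\ell^{-1}\int_0^\ell g\,dx$ denote the *unweighted* spatial average, and let $g_\pm=\max(\pm g,0)$. The mean velocity is $V=J\ell$. The entropy production rate obeys $D\dot S=v\ell\langle J_R-J_L\rangle-fV$ [9], a relation that uses only the periodicity of $U$. The power and efficiency are [3,9]

$$
\dot W=fV,\qquad \eta=\frac{\dot W}{\dot W+D\dot S}=\frac{fJ}{v\langle J_R-J_L\rangle}. \tag{4}
$$

The system works as an engine when $f,J>0$, and then $0<\eta<1$.

At fixed $v,\gamma,D$, we write $\eta_{\max}$ and $\dot W_{\max}$ for the suprema over all engines, that is, over $U$, $\ell$ and $f$. We write $V_{\max}(f)$ for the supremum of $V$ over $U$ and $\ell$ at a given load.

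## III. Probability densities

Put $P=P_R+P_L$, $s=(P_R-P_L)/P$ and $K=J_R-J_L$. Both $s$ and $K$ are continuous, and Eq. (3) is equivalent to

$$
J=(vs-f-U')P-DP', \tag{5a}
$$
$$
G\equiv K-sJ=P\left[v(1-s^2)-Ds'\right], \tag{5b}
$$
$$
K'=-2\gamma Ps. \tag{5c}
$$

Every steady state with $J\ge0$ satisfies

$$
K>0,\qquad G>0. \tag{6}
$$

To see this, suppose that $G\le0$ and $s\ge0$ at some point. Just to its right, $s'>0$ and $G'=-2\gamma Ps-Js'<0$. The two inequalities therefore persist and $s$ increases forever, which contradicts periodicity. Hence $G>0$ wherever $s\ge0$. At a minimum of $K$ we have $s=0$, so $\min K>0$. Where $s<0$, we then have $G\ge K>0$.

### Steady states as closed orbits

For $J>0$, define

$$
r=\frac{P_R}{J},\qquad y=\frac{P_L}{P_R},\qquad q=-\frac{J_L}{J},\qquad u=\frac{J_R}{P_R}=\frac{1+q}{r}. \tag{7}
$$

Thus $q$ is the backflow per unit of net current, and $u$ is the local mean velocity of right movers. Eliminating $U$ from Eq. (3) gives

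$$
Dy'=-2vy+\frac Nr,\qquad q'=-\gamma r(1-y),\qquad N\equiv q+(1+q)y. \tag{8}
$$

The inequalities (6) become

$$
1+2q>0,\qquad N>0. \tag{9}
$$

Since $u=v-f-(U+D\ln r)'$, the observables are

$$
v-f=\langle u\rangle,\qquad \frac1{2V}=\langle r\rangle,\qquad \eta=\frac{f}{v(1+2\langle q\rangle)}. \tag{10}
$$

Conversely, take any closed orbit of Eq. (8) with $y>0$ and a piecewise-smooth control $r>0$. Define $f$ by Eq. (10), and set

$$
U(x)=\int_0^x(v-f-u)\,dx'-D\ln r(x). \tag{11}
$$

This potential is periodic. The densities $P_R=Jr$ and $P_L=Jry$ solve Eq. (3), with $J$ fixed by normalisation. Optimising over potentials is therefore the same as optimising over closed orbits.

### Auxiliary functions

For a locally Lipschitz function $\Psi(y,q)$, the derivative $\Psi'$ along a closed orbit has zero average. Equation (8) gives

$$
u+D\Psi'=\frac Ar+Br+2v\kappa, \tag{12}
$$

where

$$
\kappa=-y\,\partial_y\Psi,\qquad A=(1+q)(1-\kappa)-\frac{\kappa q}{y},\qquad B=-\gamma D(1-y)\,\partial_q\Psi .
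$$

If $A,B\ge0$, the inequality $A/r+Br\ge2\sqrt{AB}$ removes the control, and with it the potential.

Our functions $\Psi$ will be defined piecewise. Two Lipschitz functions of $x$ have equal derivatives almost everywhere on the set where they agree. At almost every $x$, we may therefore use whichever smooth formula gives the value of $\Psi$ there.

A first choice is $\Psi_1=\ln[(1+2q)/N]$. It has $A=0$ and $B=\gamma D(1-y)^2/[(1+2q)N]\ge0$, so

$$
u+D\Psi_1'\ge2vp,\qquad p\equiv\frac{(1+q)y}{N}=1-\frac qN. \tag{13}
$$

### A ramp, a peak and a well

The lower bounds on velocity and efficiency come from one construction. Choose a smooth function $0<w\le v$ on $[0,\ell]$ and numbers $q_0>0$, $y_0>1$. Put

$$
\tau=\int_0^\ell \frac{dx}{w},\qquad \bar q(x)=q_0+\gamma\int_x^\ell \frac{dx'}{w},
$$

and suppose that

$$
\bar q(0)\le\frac14,\qquad \int_0^\ell\left(\frac12-y_0e^{-vx/2D}\right)\frac{dx}{w}>0. \tag{14}
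$$

Appendix A constructs a ratchet made of a ramp of length $\ell$, on which $r=1/w$, followed by a thin peak and a thin well. It has $J>0$ and

$$
v-f<\frac1\ell\int_0^\ell(1+\bar q)w\,dx+\frac D\ell\ln\left(1+\frac{(1+q_0)y_0}{q_0}\right), \tag{15a}
$$
$$
\langle q\rangle<\frac1\ell\int_0^\ell\bar q\,dx,\qquad 2V>\left(1-\frac1{y_0}\right)\frac\ell\tau . \tag{15b}
$$

## IV. Currents

### Stall force

Let $J\ge0$ and $\chi=\operatorname{artanh}s$. Equations (5b) and (6) give $D\chi'<v$. By Eq. (5c), $s$ vanishes somewhere, and we take that point as the origin. Then $s(x)<\tanh(vx/D)$ for $0<x\le\ell$. Dividing Eq. (5a) by $P$ and averaging gives

$$
f=v\langle s\rangle-J\langle1/P\rangle<\frac D\ell\ln\cosh\frac{v\ell}{D}. \tag{16}
$$

This bound is sharp for every $\gamma$. Set $J=0$ and prescribe a periodic $\chi$ with $D\chi'<v$. Equations (5b) and (5c) give $(\ln K)'=-\gamma\sinh(2\chi)/(v-D\chi')$. They determine positive periodic functions $K$ and $P$ precisely when

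$$
\int_0^\ell\frac{\sinh2\chi}{v-D\chi'}\,dx=0. \tag{17}
$$

Equation (5a) then supplies a periodic potential with stall force $v\langle\tanh\chi\rangle$.

For small $\zeta>0$, let $\chi$ rise from $-\zeta$ to $0$ with slope $(1-\beta)v/D$. Let it continue with slope $(1-\zeta)v/D$ until $x=(1-\zeta)\ell$, and then return linearly to $-\zeta$. The integral in Eq. (17) is positive at $\beta=1/2$ and tends to $-\infty$ as $\beta\to0$, so it vanishes for some $\beta$. As $\zeta\to0$, the resulting stall force tends to the right-hand side of Eq. (16).

### Maximum velocity

Take $J>0$ and $\Psi=-q_-\ln y$ in Eq. (12). Then $\kappa=q_-$, $B\ge0$ and $A\ge(1-q_-)^2$. Adding $c^2r$, for any $c>0$, and averaging gives

$$
v-f+\frac{c^2}{2V}\ge2c+2(v-c)\langle q_-\rangle. \tag{18}
$$

The choice $c=v-f$ yields $2V\le v-f$. For $c=v(1-\eta)$, Eq. (10) gives $v-f\le c+2(v-c)\langle q_-\rangle$, and again $2V\le c$. Every ratchet therefore obeys

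$$
2V\le v-\max(f,v\eta). \tag{19}
$$

Thermal noise keeps the velocity below this ceiling. With $Z=(v-f)^2/(D\gamma)$, we prove in Appendix B that

$$
V_{\max}(f)=\frac{v-f}{2}\left\{1-\sqrt{\frac{2\ln Z}{Z}}\left[1+O\!\left(\frac{\ln\ln Z}{\ln Z}\right)\right]\right\} \tag{20}
$$

as $Z\to\infty$, uniformly in $0\le f<v$. The loss comes from two competing effects. Long periods waste motion through tumbles, whereas short periods force right movers to climb many thermal barriers per unit length.

## V. Power output and efficiency

Equation (19) implies

$$
\dot W\le\frac{v^2}{8},\qquad\text{and}\qquad \dot W\le\frac{v^2}{2}\eta(1-\eta)\quad\text{for }\eta\ge\tfrac12. \tag{21}
$$

For the second bound, use $2V\le v(1-\eta)$ if $f\le v\eta$, and $2V\le v-f$ otherwise. The entropic inequality $(\ell\langle K\rangle)^2\le D\dot S$ [13] gives only $\dot W\le v^2\eta(1-\eta)$.

Loads outside $[v/4,3v/4]$ give $\dot W\le3v^2/32$. Inside this interval, $\ln Z=\ln\mathrm{Pe}+O(1)$. Maximising $fV_{\max}(f)$ therefore gives

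$$
\dot W_{\max}=\frac{v^2}{8}\left[1-\big(1+o(1)\big)\sqrt{\frac{8\ln\mathrm{Pe}}{\mathrm{Pe}}}\right],\qquad \mathrm{Pe}\to\infty. \tag{22}
$$

### Upper bound on the efficiency

Write $L(q)=\ln(2+1/q)$. We claim that for every engine, at every $\mathrm{Pe}$, there are numbers $q>0$ and $0<k<1/2$ such that

$$
\eta=\frac{1-2k}{1+2q},\qquad \mathrm{Pe}\,k^3>3\eta\left[L(q)+\ln(1-k)-k\right]. \tag{23}
$$

Fix an engine and define the function $k(q)=[1-\eta(1+2q)]/2$. Equations (9) and (10) give $k<1/2$ along the orbit, and $\langle u\rangle=2v\langle k\rangle$. Introduce

$$
\Psi_2=k_+(1-y)_++\mathrm{Pe}\int_q^\infty\frac{k_+(q')^2}{A_0(q')}\,dq',\qquad A_0=1+q-kq. \tag{24}
$$

We first show that $u+D\Psi_2'>2vk$ wherever $y<1$. If $k\le0$, then $\Psi_2=0$ and the claim follows from $u>0$. If $k>0$, then $A_0-k(1+q)=1+q-k(1+2q)>1/2$. Hence

$$
\kappa=ky,\qquad A=A_0-k(1+q)y>A_0(1-y),\qquad B\ge\frac{v^2k^2(1-y)}{A_0}.
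$$

Equation (12) then gives $u+D\Psi_2'>2vk(1-y)+2vky=2vk$.

Now suppose that the inequality in Eq. (23) fails for every $q>0$ with $k(q)>0$. Take $\Psi=\min(\Psi_1,\Psi_2)$.

Where $\Psi_2<\Psi_1$, we have $\Psi_1>0$, which means $y<1$. The estimate just proved applies there.

Where $\Psi_1\le\Psi_2$, we must have $p>k$. Indeed, $p\le k$ would force $k>0$ and $q>0$. Using $A_0\ge1$ for $q\ge0$, and $dk/dq=-\eta$, we would obtain

$$
\Psi_1=L(q)+\ln(1-p)\ge L(q)+\ln(1-k)\ge k+\frac{\mathrm{Pe}\,k^3}{3\eta}>\Psi_2 .
$$

Equation (13) therefore gives $u+D\Psi'>2vk$ on this set as well.

Averaging yields $\langle u\rangle>2v\langle k\rangle$, a contradiction. This proves Eq. (23).

For weak activity, a simpler bound is more useful. The equality in Eq. (16) gives $fJ=\langle vsJ-J^2/P\rangle\le v^2\langle Ps^2\rangle/4$. Equations (5) and (6) give $2\gamma D\langle Ps^2\rangle=\langle KDs'\rangle<v\langle K\rangle$. Hence $\eta<\mathrm{Pe}/8$ for every engine.

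### Lower bound and the optimal ratchet

In the construction of Sec. III, choose a number $k>0$ and set

$$
\ell=\frac{vk^2}{2\gamma},\qquad w=vk\sqrt{x/\ell},\qquad\text{so that}\qquad \bar q=q_0+k\left(1-\sqrt{x/\ell}\right).
$$

To keep $w$ positive, first replace $x/\ell$ by $(x+x_0)/(\ell+x_0)$. Then let $x_0\downarrow0$ and $y_0\downarrow1$. All the integrals converge in this limit.

Since $\int_0^\infty x^{-1/2}e^{-vx/2D}dx=\sqrt{2\pi D/v}$, the conditions (14) hold if $q_0+k\le1/4$ and $\mathrm{Pe}\,k^2>4\pi$. For all such $k$ and $q_0$, Eqs. (10) and (15) give

$$
\eta_{\max}\ge\frac{1-\frac23k(1+q_0)-\frac16k^2-2L(q_0)/(\mathrm{Pe}\,k^2)}{1+2q_0+\frac23k}, \tag{25}
$$

whenever the numerator is positive.

The bounds (23) and (25) match at large $\mathrm{Pe}$:

$$
\boxed{\;\eta_{\max}=1-2\varepsilon+O(\varepsilon^2),\qquad \varepsilon=\min_{q>0}\left\{q+\left[\frac{3\ln(2+1/q)}{\mathrm{Pe}}\right]^{1/3}\right\}.\;} \tag{26}
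$$

For the lower bound, insert the minimiser $q_0$ and $k=[3L(q_0)/\mathrm{Pe}]^{1/3}$ into Eq. (25). These values are admissible for large $\mathrm{Pe}$, and they give $1-2(k+q_0)+O(\varepsilon^2)$.

For the upper bound, it suffices to consider engines with $1-\eta\le3\varepsilon$. In Eq. (23) we have $1-\eta=2(k+q)/(1+2q)$, so $k,q=O(\varepsilon)$. It follows that $k\ge[1-O(\varepsilon)][3L(q)/\mathrm{Pe}]^{1/3}$, and hence $1-\eta\ge2\varepsilon-O(\varepsilon^2)$.

To obtain Eq. (1), let $\varepsilon_0=(\ln\mathrm{Pe}/\mathrm{Pe})^{1/3}$. The choice $q=\mathrm{Pe}^{-1/3}$ gives $\varepsilon\le[1+o(1)]\varepsilon_0$. Conversely, either $q\ge\varepsilon_0$ or $3L(q)\ge\ln\mathrm{Pe}-\ln\ln\mathrm{Pe}$. Thus $\varepsilon/\varepsilon_0\to1$.

Equation (11) gives the shape of the ramp that attains Eq. (26):

$$
\frac{U(x)}{D}=L(q_0)\left[\frac{2x}{\ell}-\left(\frac x\ell\right)^{3/2}\right]+\frac12\ln\frac x\ell+\text{const}+o(1). \tag{27}
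$$

Right movers speed up as they climb, which helps because a tumble near the top undoes more progress. The peak and well at the ends of the ramp resemble those found numerically for the unloaded current in Ref. [11].

### Comparison with piecewise-linear ratchets

The potentials of Ref. [9] rise linearly to a height $h$ at $x=a$ and fall linearly to zero at $x=\ell$. Appendix C proves that, uniformly over $\ell$, $a$, $h$ and $f$, such engines satisfy

$$
1-\eta\ge\big(3-o(1)\big)\left(\frac{\ln\mathrm{Pe}}{\mathrm{Pe}}\right)^{1/3}. \tag{28}
$$

However they are tuned, their loss is asymptotically at least $3/2$ times the optimal loss.

The bounds are also informative at bacterial parameters. At $\mathrm{Pe}=1000$, Eq. (25) with $k=0.2$ and $q_0=0.04$, together with the evaluation of Eq. (23) in Appendix D, gives

$$
0.56<\eta_{\max}\le0.62. \tag{29}
$$

The $35\%$ reported in Ref. [9] can thus be raised above $56\%$, but no static potential brings this particle close to perfect efficiency.

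## VI. Conclusion

We have extended the analysis of the loaded RnT ratchet from piecewise-linear potentials to arbitrary periodic ones. The largest stall force, Eq. (16), is exact for all parameters. The maximum velocity, power and efficiency, Eqs. (20), (22) and (26), are determined at large Péclet number, including the constants in their leading losses. Up to logarithms, the power approaches its ideal value as $\mathrm{Pe}^{-1/2}$, while the efficiency does so only as $\mathrm{Pe}^{-1/3}$.

At intermediate $\mathrm{Pe}$ we have bounds rather than the exact optimum. We have also not determined the maximum current at a prescribed period, or shown that the constant $3$ in Eq. (28) is attained. The planar system (8) offers a starting point for these questions.

## Appendix A: Derivation of the ratchet with a ramp, a peak and a well

**Ramp.** Set $r=1/w$ on $[0,\ell]$. We seek a solution of Eq. (8) with $y(0)=y_0$ and $q(\ell)=q_0$. Given a continuous $q$ with $q_0\le q\le\bar q$, solve

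$$
Dy'=-[2v-(1+q)w]\,y+qw,\qquad y(0)=y_0 .
$$

Then $y>0$ and $Dy'\le-vy/2+v/4$, so

$$
y(x)\le\tfrac12+y_0e^{-vx/2D}. \tag{A1}
$$

Define $(Tq)(x)=q_0+\gamma\int_x^\ell(1-y)\,dx'/w$. Since $y>0$, we have $Tq<\bar q$ for $x<\ell$.

The integrand in Eq. (14) changes sign once, from negative to positive, and its total integral is positive. Its integral over $[x,\ell]$ is therefore positive for every $x<\ell$. With Eq. (A1), this gives $Tq>q_0$ for $x<\ell$, and also $y(\ell)<1$.

Thus $T$ maps a closed convex set of continuous functions continuously into itself, and its image is uniformly Lipschitz. Schauder's theorem gives a fixed point. The resulting orbit runs from $(y_0,q_1)$ to $(y(\ell),q_0)$, where $q_1=q(0)$ and $0<q_1-q_0<\gamma\tau$.

**Peak.** Continue forwards from the end of the ramp with a small constant $r=\varrho$. In the coordinate $z=x/\varrho$, Eq. (8) converges as $\varrho\to0$ to $D\,dy/dz=N$ and $dq/dz=0$. The limiting orbit follows the line $q=q_0$ towards larger $y$.

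**Well.** Continue backwards from the start of the ramp with $r=1/\varrho$. In the same rescaled coordinate, the limit is $dy/dz=0$ and $dq/dz=\gamma(y-1)$. The backward orbit follows the line $y=y_0$ towards smaller $q$.

The two lines cross transversally at $(y_0,q_0)$. For small $\varrho$, the two continuations therefore meet and close the orbit. Each has length $O(\varrho)$.

In the limit, the peak contributes nothing to $\int r\,dx$. Its contribution to $\int u\,dx$ is

$$
D\int_{y(\ell)}^{y_0}\frac{(1+q_0)\,dy}{q_0+(1+q_0)y}<D\ln\left(1+\frac{(1+q_0)y_0}{q_0}\right).
$$

The well contributes nothing to $\int u\,dx$. Its contribution to $\int r\,dx$ is $(q_1-q_0)/[\gamma(y_0-1)]<\tau/(y_0-1)$. Neither part contributes to $\int q\,dx$.

Equation (10) now gives Eq. (15) in the limit. The inequalities are strict, so they also hold for small positive $\varrho$.

## Appendix B: Derivation of the maximum velocity

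Let $c=v-f\le v$ and $\Lambda=\ln Z$, with $Z$ large.

### 1. Lower bound

Put $\delta_0=\sqrt{2\Lambda/Z}$. Use the construction of Sec. III with

$$
\ell=\frac{c\delta_0}{\gamma},\qquad y_0=\frac1{q_0}=\frac{c\ell}{8D},\qquad w=c\left[1-\delta_0\left(1+\frac{2\ln\Lambda}{\Lambda}\right)\right].
$$

The conditions (14) hold because $\bar q(0)=O(\delta_0)$ and $2Dy_0/v\le\ell/4$. The right-hand side of Eq. (15a) is

$$
w(1+q_0)+\frac{\gamma\ell}{2}+\frac D\ell\ln(1+y_0+y_0^2)=w+c\delta_0\left[1+\frac{\ln\Lambda}{2\Lambda}+O(\Lambda^{-1})\right]<c .
$$

The ratchet therefore carries a load greater than $f$, with $2V>w(1-4\delta_0/\Lambda)$.

Lowering the load to $f$ cannot lower $V$. For smooth $U$, two solutions of Eq. (2) with the same noise and different loads remain ordered. The general case follows by smoothing. This proves the lower bound in Eq. (20).

### 2. Upper bound

Define

$$
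\delta=\sqrt{\frac{2(\Lambda-2\ln\Lambda)}{Z}},\qquad \lambda=1-\frac1\Lambda,\qquad Y=\sqrt Z,\qquad m(q)=\left[1-(1-\delta)(1+q)\right]_+ .
$$

Along any orbit, $m<1$ and $1-\delta\ge(1-m)/(1+q)$, with equality where $m>0$. If $q$ and $m$ are both positive, then $m<\delta$ and $q/(1+q)<\delta$.

We construct $\Psi$ such that

$$
E\equiv u+(1-\delta)c^2r+D\Psi'\ge2c(1-\delta^2). \tag{B1}
$$

Averaging then gives $2V\le c(1-\delta)/(1-2\delta^2)$, which is the upper bound in Eq. (20).

By Eq. (12), $E=A/r+\tilde Br+2v\kappa$, where $\tilde B=B+(1-\delta)c^2$. Set $\mu=\kappa q_+/[(1+q)y]$. For $\kappa\ge0$ we have $A\ge(1+q)(1-\kappa-\mu)$. Consequently,

$$
\kappa+\mu\le1\ \text{ and }\ \tilde B\ge\frac{c^2(1-\kappa)}{1+q}\quad\Longrightarrow\quad E\ge2c(1-\mu). \tag{B2}
$$

Let $g(m)=-\ln(1-m)-m\ge m^2/2$. Take $\Psi=m\ln(Y/y)$ for $y>Y$, and $\Psi=\min(\Psi_3,\Psi_4)$ for $y\le Y$, where

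$$
\Psi_3=\lambda\ln(Y/y),\qquad \Psi_4=2+m(1-y)+Zg(m).
$$

For $y\le Y$ and $t=mY$,

$$
\Psi_4\ge2-t+t^2/2\ge t\ge0. \tag{B3}
$$

In particular, $\Psi$ is continuous at $y=Y$. There are three cases.

*Case $y>Y$.* Here $\kappa=m$, $B\ge0$ and $\mu\le\delta^2$, with $\mu=0$ for $q\le0$. Equation (B2) gives Eq. (B1).

*Case $y\le Y$ and $\Psi_4<\Psi_3$.* Here $\kappa=my\le1/2$, since otherwise $\Psi_3<\ln(2t)\le t\le\Psi_4$. Again $\mu\le\delta^2$. If $m>0$, then

$$
\tilde B\ge(1-\delta)c^2\left[1+\frac{m(1-y)}{1-m}\right]=\frac{c^2(1-\kappa)}{1+q}.
$$

If $m=0$, then $\kappa=0$ and $\tilde B=(1-\delta)c^2\ge c^2/(1+q)$. Equation (B2) applies in both situations.

*Case $y\le Y$ and $\Psi_3\le\Psi_4$.* Here $\kappa=\lambda$, $B=0$ and $1/y\le e^{\Psi_4/\lambda}/Y$. If $q\le0$, then $\mu=0$. If $m=0$, then $\mu\le e^{2/\lambda}/Y$. Otherwise,

$$
\mu\le\frac\delta Y\exp\left(\frac{3+Zg(\delta)}{\lambda}\right)=O(\Lambda^{-3/2}).
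$$

For large $Z$ we thus always have $\mu\le1/(2\Lambda)$, and so $A\ge1/(4\Lambda)$. It follows that

$$
E\ge c\sqrt{\frac{1-\delta}{\Lambda}}+2c\left(1-\frac1\Lambda\right)\ge2c .
$$

This completes the proof of Eq. (B1).

## Appendix C: Derivation of the bound for piecewise-linear ratchets

Use units $v=D=1$, so that $\gamma=1/\mathrm{Pe}$. In this appendix,

$$
\Lambda=\ln\mathrm{Pe},\quad \varepsilon_0=(\gamma\Lambda)^{1/3},\quad \theta=\sqrt{\varepsilon_0},\quad d=1-f,\quad b=\ell-a,\quad \alpha=d-h/a .
$$

The symbol $\lesssim$ hides an absolute constant. We may assume that $h\ge0$ and $1-\eta\le3\varepsilon_0$.

### 1. Preliminary estimates

Equation (13) gives $\langle p\rangle\le d/2$. We have $p\ge y/(1+y)$ everywhere, and $p\ge1$ where $q\le0$. The set $\{q\le0\}$ therefore has length at most $d\ell/2$, and $\langle q_-\rangle\le d/4$. By Eq. (10),

$$
1-\eta=d+2\eta\langle q\rangle\ge d/2+2\eta\langle q_+\rangle, \tag{C1}
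$$

so $d\lesssim\varepsilon_0$ and $\langle|q|\rangle\lesssim\varepsilon_0$. By Markov's inequality, the set

$$
\mathcal G=\{x:\ u\le\theta,\ y\le\theta,\ q>0\}
$$

has a complement of length $O(\theta\ell)$.

Since $f$ is close to one, Eq. (16) forces $\ell\ge1$. Then $\ln\cosh\ell\le\ell-1/2$, and Eq. (16) gives $\ell>1/(2d)\gtrsim1/\varepsilon_0$.

Equations (3) and (8) imply

$$
u'=u^2-(d-U')u-\gamma(1-y),\qquad y'\le-2y+(1+y)u. \tag{C2}
$$

In particular, $y\le\theta$ persists to the right for as long as $u\le\theta$. Solving Eq. (3) for $n=P_L/J$, and using Eq. (19), gives

$$
n(x)=\int_0^\infty q(x-z)\,e^{-(1+f)z+U(x-z)-U(x)}\,dz,\qquad \langle n\rangle=\frac1{2V}\ge\frac1d. \tag{C3}
$$

### 2. The descending flank is short

If $h\le b$, then $U(x-z)-U(x)\le z$, so $\langle n\rangle\le\langle q_+\rangle/f$. This contradicts Eq. (C3). Hence $b<h$, and $d-U'>1$ on the descending flank.

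Starting from a point of $\mathcal G$ on that flank, both $u\le\theta$ and $y\le\theta$ persist, and $u'\le-(u+\gamma)/2$. Since $u$ stays positive, the flank must end within a distance $2\Lambda$. Thus $b=O(\theta\ell+\Lambda)=o(\ell)$.

### 3. The ascending flank

On $(0,a)$ we have $u'\ge u^2-\alpha u-\gamma$. Put $\nu=\sqrt{\alpha^2+4\gamma}$. Comparison with the Riccati solution that diverges at $x=a$ gives

$$
u(x)\le\frac{\alpha+\nu}{2}+\frac{\nu}{e^{\nu(a-x)}-1}\le\alpha_++\sqrt\gamma+\frac1{a-x}. \tag{C4}
$$

Choose $x_0,x_1\in\mathcal G$ with $x_0=O(\theta\ell)$ and $a-x_1$ of order $\theta\ell$. Take $a-x_1$ large enough that Eq. (C4) gives $u\le\theta$ on $[0,x_1]$. Then $y\le\theta$ and $q>0$ on $[x_0,x_1]$. On this interval,

$$
q(x)\ge(1-\theta)\gamma\int_x^{x_1}r\,dx',\qquad r\ge1/u. \tag{C5}
$$

Since $\langle q_+\rangle\lesssim\varepsilon_0$, some $x_*\in[\ell/4,\ell/2]$ satisfies

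$$
1/u(x_*)\le r(x_*)\lesssim\varepsilon_0/(\gamma\ell)\lesssim\Lambda/\varepsilon_0. \tag{C6}
$$

Suppose that $t=\alpha_-\ell\ge1$. Equations (C4) and (C6) then give

$$
\frac{\gamma\ell}{\varepsilon_0}\lesssim\frac{\gamma\ell}{t}+\frac{t}{\ell\,(e^{t/4}-1)} .
$$

The first term on the right is negligible compared with the left-hand side. Hence $t/(e^{t/4}-1)\gtrsim\gamma\ell^2/\varepsilon_0\gtrsim1/\Lambda$. In all cases, therefore,

$$
\alpha_-\ell=O(\ln\Lambda). \tag{C7}
$$

### 4. The barrier height

On both flanks, $r'\ge-\alpha_-r-(1+q)$. Integrating backwards from $x_*$ over one period gives $\sup r\le e^{\alpha_-\ell}[r(x_*)+2\ell]$.

Equation (C4) gives $u(x_*)\lesssim\varepsilon_0$, so Eq. (C6) implies $\ell\lesssim\Lambda/\varepsilon_0$. Consequently $\sup r\le\Lambda^{O(1)}/\varepsilon_0$. Since $q'\ge-\gamma r$,

$$
\sup|q|\le\langle|q|\rangle+\gamma\ell\sup r\le\Lambda^{O(1)}\varepsilon_0. \tag{C8}
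$$

In particular, $\langle q_-\rangle\le(d/2)\sup|q|=o(\varepsilon_0)$.

In Eq. (C3), $U(x-z)\le U(x)$ unless $[x-z,x]$ meets a descending flank. For fixed $z$, this happens on a set of $x$ of length at most $z+b$. Therefore

$$
\ell/d\le\left[\ell+e^h(1+b)\right]\sup|q| .
$$

Using $b<h$ and Eq. (C8), we obtain $e^h(1+h)\ge\varepsilon_0^{-3}\Lambda^{-O(1)}$. Thus $h\ge\Lambda-O(\ln\Lambda)$.

### 5. The total loss

The bound on $h$ and Eq. (C7) give

$$
d=\alpha+h/a\ge\alpha_++[1-o(1)]\,\Lambda/\ell .
$$

Hence $\ell\gtrsim\Lambda/\varepsilon_0$. For $x\le a-\ell/\sqrt\Lambda$, Eq. (C4) gives

$$
u\le\bar u\equiv\alpha_++\sqrt\gamma+\sqrt\Lambda/\ell=\alpha_++o(\varepsilon_0).
$$

Equation (C5) then yields $\langle q_+\rangle\ge[1-o(1)]\gamma\ell/(2\bar u)$. Inserting these estimates into the equality in Eq. (C1), we find

$$
1-\eta\ge[1-o(1)]\left(\bar u+\frac\Lambda\ell+\frac{\gamma\ell}{\bar u}\right)-o(\varepsilon_0)\ge[3-o(1)]\,\varepsilon_0 .
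$$

The last step is the inequality of arithmetic and geometric means. This proves Eq. (28).

## Appendix D: Derivation of the upper bound at $\mathrm{Pe}=1000$

Suppose that $\eta\ge0.62$. The numbers in Eq. (23) then satisfy $k\le0.19-0.62q$ and $q<0.31$. For $q\in[q_a,q_b]$, put $k_a=0.19-0.62q_a$. Equation (23) would require

$$
1000\,k_a^3>1.86\left[L(q_b)+\ln(1-k_a)-k_a\right].
$$

This fails on each of the following intervals, which together cover the allowed range.

| $[q_a,q_b]$ | Left side, at most | Right side, at least |
|---|---|---|
| $[0,\ 0.015]$ | 6.86 | 7.12 |
| $[0.015,\ 0.03]$ | 5.91 | 5.92 |
| $[0.03,\ 0.05]$ | 5.04 | 5.08 |
| $[0.05,\ 0.09]$ | 4.02 | 4.16 |
| $[0.09,\ 0.31]$ | 2.42 | 2.55 |

Every engine at $\mathrm{Pe}=1000$ therefore has $\eta<0.62$.
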